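\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{H\hspace{-3pt}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\rmd}{\mathrm d}
\newcommand{\dtv}{\mathsf d_{\mathrm{tv}}}
\newcommand{\dbeta}{\mathsf d_{\beta}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Nor}{\mathbf N}

\begin{document}

\title[Sharp bounds for the Moreau-Yosida approximation]{Sharp error bounds for the Moreau-Yosida approximation of spike-and-slab posterior distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atchad\'e (2015) smoothed spike-and-slab posterior distributions by a forward-backward envelope with parameter $\gamma$, and bounded the error in the $\beta$-metric under convexity and growth conditions. We prove a bound that needs neither a convex negative log-likelihood nor a log-concave slab, is uniform in the data, and holds up to the value of $\gamma$ at which the approximation can become improper. After one coordinatewise resampling step, it holds in total variation. For elastic-net slabs we determine the worst-case error up to universal constants, in all parameters simultaneously. In linear regression with a Laplace slab of rate $\lambda$, the total variation error is at most about $2\gamma\lambda^2$ times the prior mean model size, for every design and every response. In logistic regression, by contrast, the recommended $\gamma$ can lead to inconsistency.
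\end{abstract}

\maketitle

\section{Introduction}

Spike-and-slab priors \citep{mb88} give posterior distributions with optimal contraction rates in sparse regression \citep{csv15}. These posteriors are mixtures of mutually singular measures, which makes them hard to simulate. Samplers with guarantees are known under conditions on the design and the sample size \citep{mw24,kstz25}.

\citet{a15} proposed to replace such a posterior $\check\Pi$ on $\{0,1\}^d\times\R^d$ by a distribution $\check\Pi_\gamma$ with a smooth density, built from the forward-backward envelope of \citet{psb14}. His main theorem assumes a convex negative log-likelihood with $L_1$-Lipschitz gradient, a log-concave slab, and two growth conditions with constants $L_2$ and $c(\delta)$. For $4\gamma\max(L_1,L_2)\le1$ it gives
\begin{equation}\label{old}
\begin{gathered}
\dbeta(\check\Pi_\gamma,\check\Pi)\le\sqrt{\gamma d}+2(1-e^{-\bar\varrho}),\\
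\bar\varrho=3\gamma\Big[\tfrac12\max_\delta c(\delta)+d(L_1+2L_2)+L_2\mathcal R(z)\Big],
\end{gathered}
\end{equation}
where $\mathcal R(z)$ depends on the data $z$. At the recommended value $\gamma=\gamma_0/\max(L_1,L_2)$, the exponent $\bar\varrho$ is at least of order $d$, although the method does well in linear regression experiments. That paper suggests that the dependence on $d$ can be improved, and leaves the non-convex case open.

A later version \citep{a17} also states a rate $O(\sqrt\gamma)$ for the linear model, and \citet{ab18} studied the contraction of $\check\Pi_\gamma$ to the true parameter. Other work on the bias of such envelopes concerns log-concave densities: see \citet{dmp18} and \citet{xz26} for the Moreau envelope of a Lipschitz penalty, and \citet{evz22} for the forward-backward envelope with compact support. These results do not cover mixtures of singular measures.

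\subsection{Main contribution}
We show that the term of order $d$ in $\bar\varrho$ comes from the \emph{variation} of the Hessian of the negative log-likelihood. Suppose that this Hessian lies between $mI$ and $LI$, where $m$ may be negative, that models have at most $s$ variables, and that the slab is proportional to $e^{-\lambda|t|-\kappa t^2/2}$. For every $\gamma<1/L$, the worst-case value of $\dbeta(\check\Pi_\gamma,\check\Pi)$ is then, up to universal constants,
\begin{equation}\label{new}
\min\Big\{1,\ \sqrt{\frac{\gamma d}{1-\gamma m}}+\frac d2\log\frac{1-\gamma m}{1-\gamma L}+\gamma s\big(\kappa+\lambda^2+\lambda\sqrt{L+\kappa}\big)\Big\}
\end{equation}
(Theorem \ref{thm3}). The upper bound extends to matrix bounds on the Hessian and to heavy-tailed slabs (Theorems \ref{thm1} and \ref{thm2}). The square root accounts for additive Gaussian noise. A resampling step removes it, and the other two terms then give the worst-case total variation error. For Gaussian slabs, and for $m=L$, we find the worst-case error of the model probabilities exactly.

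In linear regression the Hessian is constant and the middle term vanishes. With the prior analyzed in \citet[Section 5]{a15}, we obtain a total variation error that tends to zero as $d\to\infty$, uniformly over designs, responses and $\gamma<1/L$ (Theorem \ref{thm4}). For logistic regression the middle term reflects a real bias (Proposition \ref{logit}).

Section \ref{sec:setup} defines the approximation and Section \ref{sec:bounds} states the general bounds. Regression models are treated in Section \ref{sec:reg}, and open points in Section \ref{sec:disc}. The Appendix contains the proofs.

\subsection{Notation}
Let $\Delta=\{0,1\}^d$ and $|\delta|=\sum_j\delta_j$. The subspace $\R^d_\delta$ consists of the vectors that vanish wherever $\delta$ does, and $\mu_\delta$ is its Lebesgue measure (a unit mass if $\delta=0$). We write $e_j$ for the coordinate vectors and $\varphi_\gamma$ for the density of $\Nor(0,\gamma I)$ in any dimension. The Moreau envelope of $f$ is
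\[M_rf(x)=\inf_u\big[f(u)+\|u-x\|^2/(2r)\big],\qquad M_0f=f.\]
The space $\Delta\times\R^d$ carries the metric $(\|\delta-\delta'\|_0^2+\|\theta-\theta'\|^2)^{1/2}$. The distances $\dtv(\mu,\nu)$ and $\dbeta(\mu,\nu)$ are the suprema of $|\mu(f)-\nu(f)|$ over $\|f\|_\infty\le1$ and over $\|f\|_\infty+\|f\|_{\mathsf L}\le1$ respectively, where $\|f\|_{\mathsf L}$ is the Lipschitz constant. We write $x\asymp y$ if $x/y$ lies between two positive universal constants.

\section{Sparse posterior distributions and their approximation}\label{sec:setup}

Let $\ell$ be the negative log-likelihood; the data are suppressed from the notation. Let $\{\pi_\delta\}$ be a prior on $\Delta$ and let $p=e^{-V}$ be a positive density on $\R$, the slab. Put $h(\theta|\delta)=\ell(\theta)+\sum_{j:\delta_j=1}V(\theta_j)$ on $\R^d_\delta$, and $h(\theta|\delta)=+\infty$ elsewhere. The posterior is
\[\check\Pi(\delta,\rmd\theta)=C^{-1}\pi_\delta e^{-h(\theta|\delta)}\mu_\delta(\rmd\theta),\]
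where $C(\delta)=\int e^{-h(\cdot|\delta)}\rmd\mu_\delta$ and $C=\sum_\delta\pi_\delta C(\delta)$.

Let $D(u,\theta)=\ell(u)-\ell(\theta)-\langle\nabla\ell(\theta),u-\theta\rangle$. The forward-backward envelope, in the Bregman form used by \citet{lp17}, is
\begin{equation}\label{fbe}
h_\gamma(\theta|\delta)=\inf_u\Big[h(u|\delta)+\frac{\|u-\theta\|^2}{2\gamma}-D(u,\theta)\Big].
\end{equation}
The Moreau-Yosida approximation of \citet{a15} is
\[\check\Pi_\gamma(\delta,\rmd\theta)=C_\gamma^{-1}\pi_\delta\, q_\gamma(\theta|\delta)\rmd\theta,\qquad q_\gamma(\theta|\delta)=(2\pi\gamma)^{-\frac{d-|\delta|}2}e^{-h_\gamma(\theta|\delta)},\]
where $C_\gamma(\delta)=\int q_\gamma(\theta|\delta)\rmd\theta$ and $C_\gamma=\sum_\delta\pi_\delta C_\gamma(\delta)$.

A draw $(\delta,\theta)$ from $\check\Pi_\gamma$ has no zero coordinates in $\theta$. To restore sparsity, compute $x=\theta-\gamma\nabla\ell(\theta)$ and set $\vartheta_j=0$ when $\delta_j=0$. When $\delta_j=1$, draw $\vartheta_j$ independently from the density proportional to $p(t)\varphi_\gamma(t-x_j)$. We denote the law of $(\delta,\vartheta)$ by $\widehat\Pi_\gamma$. It has the same model probabilities as $\check\Pi_\gamma$. This step is a restricted Gaussian oracle in the sense of \citet{lst21}. For an elastic-net slab it draws from a mixture of two truncated normals.

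\section{Approximation bounds}\label{sec:bounds}

\subsection{Upper bounds}

\begin{assumption}\label{H1}
The function $\ell$ is $C^2$ and bounded below, and there are symmetric matrices $A,B$ with $A\preceq\nabla^2\ell(\theta)\preceq B$ for all $\theta$.
\end{assumption}

\begin{assumption}\label{H2}
For some $\kappa_0\in\R$, the function $V(t)-\kappa_0t^2/2$ is convex.
\end{assumption}

Put $L=\lambda_{\max}(B)$ and $b=\max_jB_{jj}$, so that $0\le b\le L$. We call $\gamma>0$ \emph{admissible} if $\gamma L<1$ and $c:=1+\gamma\kappa_0>0$. For such $\gamma$ let
\begin{gather*}
w_A=\det(I-\gamma A)^{-1/2},\qquad w_B=\det(I-\gamma B)^{-1/2},\\
\Lambda_\gamma=\log(w_B/w_A),\qquad \Sigma_\gamma=\gamma(I-\gamma A)^{-1}.
\end{gather*}
We write $V'$ for the right derivative of $V$ and $V''$ for its second derivative as a measure. Then $\nu_\gamma(\rmd t)=\rmd t+\gamma V''(\rmd t)$ is a positive measure. Let $\mu_{\delta,\gamma}$ be obtained from $\mu_\delta$ by using $\nu_\gamma$ in each coordinate with $\delta_j=1$. Finally, $\check\Pi*\Nor(0,\Sigma_\gamma)$ is the law of a draw from $\check\Pi$ with independent $\Nor(0,\Sigma_\gamma)$ noise added to $\theta$.

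\begin{theorem}\label{thm1}
Assume H\ref{H1}--H\ref{H2} and let $\gamma$ be admissible. For every $\delta\in\Delta$,
\begin{equation}\label{evid}
w_Ac^{|\delta|/2}C(\delta)\le C_\gamma(\delta)\le w_Bc^{-|\delta|/2}\int e^{-h(\cdot|\delta)}\rmd\mu_{\delta,\gamma}.
\end{equation}
If $C_\gamma<\infty$, put $\alpha(\delta)=\min\{1,w_Ac^{|\delta|/2}C/C_\gamma\}$ and $\varrho_\gamma=-\log\check\Pi(\alpha)$. Then
\begin{gather}
\max\Big\{\dtv(\widehat\Pi_\gamma,\check\Pi),\ \dtv\big(\check\Pi_\gamma,\check\Pi*\Nor(0,\Sigma_\gamma)\big)\Big\}\le2(1-e^{-\varrho_\gamma}),\label{tv}\\
\dbeta(\check\Pi_\gamma,\check\Pi)\le\max\Big\{\sqrt{\Tr\,\Sigma_\gamma},\ 2(1-e^{-\varrho_\gamma})\Big\}.\label{beta}
\end{gather}
\end{theorem}
\begin{proof}Given in Section \ref{p1}.\end{proof}

\begin{remark}
Under the hypotheses of \eqref{old} we may take $A=0$ and $\kappa_0=0$. Then $\Tr\,\Sigma_\gamma=\gamma d$ and $\varrho_\gamma=\log(C_\gamma/C)$, which \citet{a15} bounds by $\bar\varrho$. Thus \eqref{beta} is never worse than \eqref{old}.
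\end{remark}

One more condition on the slab gives an explicit bound.

\begin{assumption}\label{H3}
There are $\lambda,\kappa\ge0$ with $V'(y)-V'(x)\le2\lambda+\kappa(y-x)$ for all $x<y$.
\end{assumption}

The elastic-net slab $p(t)\propto e^{-\lambda|t|-\kappa t^2/2}$ satisfies H\ref{H2}--H\ref{H3}, and for it we always take $\kappa_0=\kappa$. The Cauchy, Student and generalized double Pareto slabs also satisfy both conditions.

\begin{theorem}\label{thm2}
Assume H\ref{H1}--H\ref{H3} and let $\gamma$ be admissible. Then $C_\gamma<\infty$, and \eqref{tv}--\eqref{beta} hold with
\begin{equation}\label{rate}
\varrho_\gamma\le\Lambda_\gamma+\bar s\,\log\frac{1+\gamma K}{\min(1,c)},\qquad K=\kappa+\lambda^2+\lambda\sqrt{b+\kappa},
\end{equation}
where $\bar s$ is the larger of the means of $|\delta|$ under $\check\Pi$ and $\check\Pi_\gamma$.
\end{theorem}
\begin{proof}Given in Section \ref{p2}.\end{proof}

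We have $\Lambda_\gamma\le\gamma\Tr(B-A)/(2-2\gamma L)$, and $\bar s$ is at most the largest model size allowed by the prior. So, given $A$ and $B$, the bound is uniform in the data.

\subsection{Optimality}
Fix an elastic-net slab, integers $1\le s\le d$, and reals $L>0$, $m\le L$ and $0<\gamma<1/L$. Consider all $\ell$ satisfying H\ref{H1} with $A=mI$ and $B=LI$, and all priors supported on $\{|\delta|\le s\}$. Over this class, let $\mathsf E_\beta$, $\mathsf E_{\rm tv}$ and $\mathsf E_{\rm mod}$ be the suprema of $\dbeta(\check\Pi_\gamma,\check\Pi)$, of $\dtv(\widehat\Pi_\gamma,\check\Pi)$, and of the total variation distance between the $\delta$-marginals. Here $b=L$ and $\Lambda_\gamma=\frac d2\log\frac{1-\gamma m}{1-\gamma L}$. Define
\[\bar\gamma=\frac\gamma{1-\gamma L},\qquad f_0(u)=\lambda|u|+\frac{L+\kappa}2u^2,\qquad \rho=\sqrt{1-\gamma L}\ \frac{\int e^{-M_{\bar\gamma}f_0}}{\int e^{-f_0}}.\]

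\begin{theorem}\label{thm3}
\begin{enumerate}
\item We have $\mathsf E_{\rm mod}\asymp\mathsf E_{\rm tv}\asymp\min\{1,\Lambda_\gamma+\gamma sK\}$, and $\mathsf E_\beta$ is within universal constant factors of \eqref{new}.
\item More precisely,
\[2\tanh\frac{\Lambda_\gamma+(s-1)\log\rho+\frac12\log(1+\gamma\kappa)}4\le\mathsf E_{\rm mod}\le2\tanh\frac{\Lambda_\gamma+s\log\rho}4,\]
with equality on the right if $\lambda=0$ or $m=L$.
\end{enumerate}
\end{theorem}
\begin{proof}Given in Section \ref{p3}.\end{proof}

For $m=0$ we have $\Lambda_\gamma\ge\gamma Ld/2$. Hence the linear growth in $d$ in \eqref{old} cannot be improved for general convex $\ell$. The next result shows that neither $\gamma L<1$ nor H\ref{H3} can be dropped. Among log-concave slabs, H\ref{H3} is exactly the condition for convergence that is uniform in the data and in $\{\pi_\delta\}$.

\begin{proposition}\label{nec}
\begin{enumerate}
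\item If $\ell$ is quadratic with Hessian $B$ and $\gamma L\ge1$, then $C_\gamma=\infty$.
\item Let $p$ be log-concave and suppose that H\ref{H3} fails. Take $d=1$ and $\ell(\theta)=(\theta-z)^2/2$. Then $\sup_{z,\pi}\dbeta(\check\Pi_\gamma,\check\Pi)\ge2/3$ for every $\gamma\in(0,1)$.
\end{enumerate}
\end{proposition}
\begin{proof}Given in Section \ref{p4}.\end{proof}

\section{Application to regression with sparse priors}\label{sec:reg}

\subsection{Linear regression}
Let $\ell(\theta)=\|z-X\theta\|^2/(2\sigma^2)$ with $X\in\R^{n\times d}$. We take $A=B=X'X/\sigma^2$, so that $\Lambda_\gamma=0$. For an elastic-net slab, the posterior quantity $\bar s$ can be removed as well. Suppose that
\begin{equation}\label{odds}
\pi_{\delta+e_j}\le\omega\pi_\delta\quad\text{whenever }\delta_j=0.
\end{equation}
Independent $\mathbf{Ber}(\mathsf q)$ indicators satisfy this with $\omega=\mathsf q/(1-\mathsf q)$.

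\begin{theorem}\label{thm4}
Take an elastic-net slab and assume \eqref{odds}. Build $\check\Pi_\gamma$ from the weights $\pi_\delta(1+\gamma\kappa)^{-|\delta|/2}$; for the Laplace slab these are the original weights. For all $X$, all $z$ and all $\gamma$ with $\gamma\lambda_{\max}(X'X)<\sigma^2$, the bounds \eqref{tv}--\eqref{beta} hold with $2(1-e^{-\varrho_\gamma})$ replaced by $4d\omega\gamma\lambda p(0)/(1+\gamma\kappa)$. In particular, for the Laplace slab,
\begin{equation}\label{lap}
\dtv(\widehat\Pi_\gamma,\check\Pi)\le2d\omega\gamma\lambda^2.
\end{equation}
If $d\omega\le1$ and $\gamma\lambda^2\le1$, then \eqref{lap} is attained up to a universal constant by independent indicators with odds $\omega$, $z=0$, and any design with $X'X=\sigma^2LI$, $0<L<1/\gamma$.
\end{theorem}
\begin{proof}Given in Section \ref{p5}.\end{proof}

\begin{remark}
\citet[Section 5]{a15} uses a Laplace slab with $\lambda^2=16b\log d$, and $\mathsf q=d^{-\mathsf u}$ with $\mathsf u>1$. Under a restricted eigenvalue condition and a sparse true model, he bounds the mean of his exponent by a quantity that grows with $d$. For this prior and $d\ge2$, \eqref{lap} gives
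\[\dtv(\widehat\Pi_\gamma,\check\Pi)\le64\,\gamma b\,d^{1-\mathsf u}\log d\le64\,d^{1-\mathsf u}\log d,\]
with no condition on $X$ or $z$. If the columns of $X$ have equal norms, then $L\ge db/n$ and the bound is at most $64\,n\,d^{-\mathsf u}\log d$. Contraction, selection and Bernstein--von Mises theorems for $\check\Pi$ as $d\to\infty$ therefore carry over to $\widehat\Pi_\gamma$.
\end{remark}

For a Gaussian slab the error in Theorem \ref{thm4} is zero. After an affine change of variables, the scheme is then the Hubbard--Stratonovich decomposition used by \citet{mw24}.

\subsection{Logistic regression}
Let $\psi(t)=\log(1+e^t)$ and $\ell(\theta)=\sum_{i\le n}[\psi(x_i'\theta)-z_ix_i'\theta]$. Suppose that the rows $x_i\in\{\pm1\}^d$ are orthogonal and have first entry $1$, as for rows of a normalized Hadamard matrix. Then H\ref{H1} holds with $A=0$, $B=X'X/4$ and $L=d/4$. Let the data be generated from $\theta_\star=t_\star e_1$.

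\begin{proposition}\label{logit}
Fix a Gaussian slab and $\gamma_0\in(0,1)$, and take $\gamma=\gamma_0/L$. Let $n\to\infty$ with $d=d(n)\ge n$ and $\log\pi_{e_1}=o(n)$. For every $t_\star$ outside a countable set, there is $\epsilon>0$ such that $\widehat\Pi_\gamma(\|\vartheta-\theta_\star\|_1\le\epsilon)\to0$ almost surely.
\end{proposition}
\begin{proof}Given in Section \ref{p6}.\end{proof}

This holds even when $\pi_{e_1}=1$, in which case $\check\Pi$ is a consistent one-parameter posterior.

\section{Further discussion}\label{sec:disc}
The rule $\gamma=\gamma_0/L$ is justified for linear regression with a sparse prior. For other models, a uniform guarantee requires $\Lambda_\gamma$ to be small. The priors used in the lower bounds of Theorem \ref{thm3} are tuned to the likelihood, and Theorem \ref{thm4} shows that particular priors can do much better. We have not optimized the constants in Theorem \ref{thm3}(1), and part (2) leaves a gap of one coordinate when $\lambda>0$ and $m<L$. Our results do not address the mixing time of samplers for $\check\Pi_\gamma$.

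\section{APPENDIX: Proofs}

\subsection{Proof of Theorem \ref{thm1}}\label{p1}
As in \citet{a15}, we minorize $\check\Pi_\gamma$, but by a different measure. Laplace's method relates Moreau envelopes to Gaussian convolutions; see \citet{tfho24}. We need the following two-sided, non-asymptotic form of this relation.

\begin{lemma}\label{sand}
Assume H\ref{H2} and $c>0$. For all $x\in\R$,
\[c^{1/2}\int p(t)\varphi_\gamma(t-x)\rmd t\le e^{-M_\gamma V(x)}\le c^{-1/2}\int p(t)\varphi_\gamma(t-x)\nu_\gamma(\rmd t).\]
\end{lemma}
\begin{proof}
The function $F(t)=V(t)+(t-x)^2/(2\gamma)$ is $(c/\gamma)$-strongly convex, with minimum $F_*=M_\gamma V(x)$. Hence $\int e^{-F}\le e^{-F_*}\sqrt{2\pi\gamma/c}$, which is the first inequality.

Let $T(y)$ be the unique point with $y\in\partial F(T(y))$. Strong convexity gives $F(T(y))\le F_*+\gamma y^2/(2c)$. Since $T(y)\le t$ if and only if $y\le F'(t)$, the image of Lebesgue measure under $T$ is $F''=\nu_\gamma/\gamma$. Therefore
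\[\int e^{-F}\rmd\nu_\gamma=\gamma\int e^{-F(T(y))}\rmd y\ge e^{-F_*}\sqrt{2\pi\gamma c},\]
which is the second inequality.
\end{proof}

Let $x=\theta-\gamma\nabla\ell(\theta)$ and $S(u,\theta)=\varphi_\gamma(\theta-u)e^{D(u,\theta)}$. Completing the square gives the two identities
\begin{gather*}
q_\gamma(\theta|\delta)=e^{-\ell(\theta)+\frac\gamma2\|\nabla\ell(\theta)\|^2}\prod_{j:\delta_j=0}\varphi_\gamma(x_j)\prod_{j:\delta_j=1}e^{-M_\gamma V(x_j)},\\
e^{-\ell(\theta)+\frac\gamma2\|\nabla\ell(\theta)\|^2}\varphi_\gamma(u-x)=e^{-\ell(u)}S(u,\theta).
\end{gather*}
Applying Lemma \ref{sand} to each factor with $\delta_j=1$, we obtain
\begin{multline}\label{two}
c^{|\delta|/2}\int e^{-h(u|\delta)}S(u,\theta)\mu_\delta(\rmd u)\le q_\gamma(\theta|\delta)\\
\le c^{-|\delta|/2}\int e^{-h(u|\delta)}S(u,\theta)\mu_{\delta,\gamma}(\rmd u).
\end{multline}
With $v=\theta-u$, H\ref{H1} gives $v'Av\le2D(u,\theta)\le v'Bv$. Thus $S(u,\theta)\rmd\theta\ge w_A\Nor(u,\Sigma_\gamma)(\rmd\theta)$ and $\int S(u,\theta)\rmd\theta\le w_B$. Integrating \eqref{two} in $\theta$ proves \eqref{evid}.

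By the second identity, the law of $\vartheta$ given $(\delta,\theta)$ is proportional to $e^{-h(u|\delta)}S(u,\theta)\mu_\delta(\rmd u)$. By the left side of \eqref{two}, the joint law $Q$ of $(\delta,\vartheta,\theta)$ therefore satisfies
\begin{equation}\label{minor}
Q\ge\frac{w_Ac^{|\delta|/2}C}{C_\gamma}\,Q_0,\qquad Q_0=\check\Pi(\delta,\rmd u)\,\Nor(u,\Sigma_\gamma)(\rmd\theta).
\end{equation}
So $Q$ and $Q_0$ both dominate $\alpha Q_0$, which has mass $e^{-\varrho_\gamma}$. Hence $\dtv(Q,Q_0)\le2(1-e^{-\varrho_\gamma})$, and taking marginals gives \eqref{tv}. Next, write $\check\Pi_\gamma(f)-\check\Pi(f)=\int f(\delta,\theta)\rmd Q-\int f(\delta,u)\rmd Q_0$ and split off $\alpha Q_0$ from both measures. This yields
\[|\check\Pi_\gamma(f)-\check\Pi(f)|\le\|f\|_{\mathsf L}\sqrt{\Tr\,\Sigma_\gamma}+2\|f\|_\infty(1-e^{-\varrho_\gamma}),\]
and \eqref{beta} follows.\qed

\subsection{Proof of Theorem \ref{thm2}}\label{p2}
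We bound the mean of $V''$ using the classical integration by parts formula for Fisher information. Averaged curvature plays a related role in the discretization analysis of \citet{xz26}.

\begin{lemma}\label{fisher}
Assume H\ref{H2}--H\ref{H3}. Let $f=g+V$, where $g$ is $C^2$ and bounded below, with $g''\le b$. Then $\int e^{-f}\rmd V''\le K\int e^{-f}$.
\end{lemma}
\begin{proof}
The function $\zeta(t)=\sup_{y\ge t}[V'(y)-\kappa y]-\lambda$ is nonincreasing, and H\ref{H3} gives $|V'(t)-\kappa t-\zeta(t)|\le\lambda$. For Lipschitz $\phi\ge0$ with compact support, it follows that
\begin{equation}\label{test}
\int\phi\,\rmd V''=-\int\phi'V'\le\kappa\int\phi+\lambda\int|\phi'|.
\end{equation}
Normalize so that $\int e^{-f}=1$. Take $\chi(t)=\min\{1,(2-\epsilon|t|)_+\}$ and $\phi=\chi^2e^{-f}$, and put $y=(\int\phi f'^2)^{1/2}<\infty$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cut}
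\int|\phi'|\le y+2\epsilon,\qquad y^2-2\epsilon y\le-\int\phi'f'=\int\phi\,\rmd f''.
\end{equation}
With \eqref{test} this gives $y^2-2\epsilon y\le b+\kappa+\lambda(y+2\epsilon)$, so $\limsup_{\epsilon\downarrow0}y\le\lambda+\sqrt{b+\kappa}$. Now let $\epsilon\downarrow0$ in \eqref{test}, using monotone convergence for the positive measure $V''-\kappa_0\rmd t$.
\end{proof}

In the upper bound of \eqref{evid}, replace $\nu_\gamma$ by Lebesgue measure one coordinate at a time. By Tonelli's theorem and Lemma \ref{fisher}, each replacement costs at most a factor $1+\gamma K$. With $\underline c=\min(1,c)$, we get
\begin{equation}\label{each}
C_\gamma(\delta)\le w_Be^{\eta|\delta|}C(\delta),\qquad\eta=\log\frac{1+\gamma K}{\sqrt{\underline c}}\ge0.
\end{equation}
In particular $C_\gamma<\infty$. By Jensen's inequality,
\[\frac C{C_\gamma}=\sum_\delta\check\Pi_\gamma(\delta)\frac{C(\delta)}{C_\gamma(\delta)}\ge w_B^{-1}e^{-\eta\bar s}.\]
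Hence $\alpha(\delta)\ge e^{-\Lambda_\gamma-\eta\bar s}\,\underline c^{|\delta|/2}$. Jensen's inequality under $\check\Pi$ now gives \eqref{rate}.\qed

\subsection{Proof of Theorem \ref{thm3}}\label{p3}
We first show that $f_0$ is extremal in dimension one. The method of differentiating along the Hopf--Lax semigroup is that of \citet{bgl01}; see \citet{bnt22} for related inequalities under one-sided curvature bounds. Put $a=L+\kappa$, $a_r=a/(1+ra)$ and $N_f(r)=\int e^{-M_rf}$. Define $P_r\in[0,1)$ by $P_r/(1-P_r)=O_r(\lambda r)$, where
\[O_r(y_0)=\frac{\int_0^{y_0}e^{(y_0^2-y^2)/(2r)}\rmd y}{\int_0^\infty e^{-y_0y/r-a_ry^2/2}\rmd y}.\]

\begin{lemma}\label{ext}
Let $f:\R\to\R$ be such that $f-f_0$ is concave and $\liminf_{|u|\to\infty}f(u)/|u|>0$. For all $t>0$,
\[\log\frac{N_f(t)}{N_f(0)}\le\frac12\log(1+ta)+\frac12\int_0^t\frac{P_r}{r(1+ra)}\rmd r,\]
with equality for $f=f_0$.
\end{lemma}
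\begin{proof}
By the growth condition, $N_f$ is finite and the infimum defining $g_r(x)=M_rf(x)$ is attained, at $u$ say. The function $g_r(x)$ is concave in $1/r$ and increases to $f(x)$ as $r\downarrow0$. Also $g_r(x)-x^2/(2r)$ is concave in $x$. Almost everywhere, $g_r'(x)=(x-u)/r$ and $\partial_rg_r=-g_r'^2/2$. By Tonelli's theorem,
\begin{equation}\label{flow}
N_f(t)=N_f(0)+\frac12\int_0^t\!\!\int g_r'^2e^{-g_r}\,\rmd x\,\rmd r.
\end{equation}

Fix $r$ and write $g=g_r$. The set $J$ of points $x$ for which $0$ is a minimizer is an intersection of half-lines, contained in $[rf'(0-),rf'(0+)]$. So it is empty or an interval of length at most $2\lambda r$, and $g(x)=f(0)+x^2/(2r)$ on $J$. If $x\notin J$, then $u\ne0$. Using $u\pm v/(1+ra)$ as competitors at $x\pm v$ gives
\[g(x+v)+g(x-v)-2g(x)\le a_rv^2\quad\text{for small }v.\]
The singular part of $g''$ is nonpositive, so $g''\le a_r+(r^{-1}-a_r)\mathbf 1_J$ as measures. Let $P(J)$ be the mass of $J$ under the density $e^{-g}/N_f(r)$. Applying the second inequality in \eqref{cut} to this density and letting $\epsilon\downarrow0$, we find
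\begin{equation}\label{info}
\frac1{N_f(r)}\int g'^2e^{-g}\le a_r+\frac{P(J)}{r(1+ra)}.
\end{equation}

We claim that $P(J)\le P_r$. We may assume $J=[x_0-y_0,x_0+y_0]$ with $y_0>0$. Let $G$ be the even $C^1$ function equal to $y^2/(2r)$ on $[-y_0,y_0]$, with $G''=a_r$ outside. The function $g(x_0+y)-g(x_0)-x_0y/r-G(y)$ is concave and vanishes on $[-y_0,y_0]$, so it is nonpositive. Since $\cosh$ and $O_r$ increase on $[0,\infty)$,
\[\frac{P(J)}{1-P(J)}\le\frac{\int_0^{y_0}\cosh(x_0y/r)e^{-G(y)}\rmd y}{\int_{y_0}^\infty\cosh(x_0y/r)e^{-G(y)}\rmd y}\le O_r(y_0)\le O_r(\lambda r).\]
This proves the claim, and the inequality follows from \eqref{flow} and \eqref{info}. For $f=f_0$ we have $g=G$ with $x_0=0$ and $y_0=\lambda r$, and every step is an equality.
\end{proof}

Write $Y(\delta)=C_\gamma(\delta)/C(\delta)$. The model probabilities of $\check\Pi_\gamma$ are those of $\check\Pi$ reweighted by $Y$.

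\smallskip\noindent\emph{Step 1: the upper bound in (2).}
Since $D(u,\theta)\le L\|u-\theta\|^2/2$, we have $h_\gamma(\cdot|\delta)\ge M_{\bar\gamma}h(\cdot|\delta)$. Each coordinate with $\delta_j=0$ then contributes a factor $(1-\gamma L)^{-1/2}$ to the bound on $Y(\delta)$. In the other coordinates, take the envelope one coordinate at a time. Just before coordinate $j$ is treated, the current function minus $f_0(u_j)$ is an infimum of concave functions of $u_j$. The current function is also at least $V(u_j)$ minus a constant. So Lemma \ref{ext} applies to each of its sections in $u_j$. Together with \eqref{evid}, this gives
\begin{equation}\label{range}
w_A\le Y(\delta)\le w_B\rho^{|\delta|},
\end{equation}
with equality on the right for $\ell(\theta)=L\|\theta\|^2/2$. The equality case of Lemma \ref{ext} shows that
\begin{equation}\label{rho}
\log\rho=\frac12\log(1+\gamma\kappa)+\frac12\int_0^{\bar\gamma}\frac{P_r}{r(1+ra)}\rmd r>0.
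\end{equation}
The ratio of the two $\delta$-marginals thus has mean one and lies in an interval $[y,ye^T]$, with $T=\Lambda_\gamma+s\log\rho$. The standard chord bound shows that its mean absolute deviation is at most $2(1-y)(ye^T-1)/(ye^T-y)$. This is largest at $y=e^{-T/2}$, where it equals $2\tanh(T/4)$.

\smallskip\noindent\emph{Step 2: two-point priors.}
Suppose $Y(\delta)/Y(0)=e^T$. Choose a prior on $\{0,\delta\}$ for which the exact posterior odds of $\delta$ are $e^{-T/2}$. The approximate odds are $e^{T/2}$, so the $\delta$-marginals are at distance $2|\tanh(T/4)|$. A function of $\delta$ bounded by $1/3$ is $2/3$-Lipschitz, so $\dbeta$ is at least one third of the distance between the $\delta$-marginals. In particular $\mathsf E_\beta\ge\mathsf E_{\rm mod}/3$. Taking $\ell(\theta)=L\|\theta\|^2/2$ and $|\delta|=s$ gives
\begin{equation}\label{low}
\mathsf E_{\rm mod}\ge2\tanh\big(\tfrac s4\log\rho\big).
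\end{equation}
This settles the equality case $m=L$.

\smallskip\noindent\emph{Step 3: the lower bound in (2).}
For $R>0$ let $\Phi(\theta)=R\sqrt{R^2+\|\theta\|^2}$. This function is $R$-Lipschitz and $0\preceq\nabla^2\Phi\preceq I$. Its Hessian tends to $I$ locally uniformly as $R\to\infty$, and to $0$ as $\|\theta\|\to\infty$ with $R$ fixed. For $y>0$ put
\[\ell(\theta)=\frac L2\|\theta\|^2-(L-m)\Phi(\theta)-\big(ay+\lambda-(L-m)R\big)\theta_1.\]
This $\ell$ belongs to the class, and $D$ does not depend on $y$. By dominated convergence, $Y(0)=\int S(0,\theta)\rmd\theta\to w_A$ as $R\to\infty$.

Now fix $R$, let $\delta=e_1+\dots+e_s$, and put $H_y(v)=h(ye_1+v|\delta)-h(ye_1|\delta)$. On $\R^d_\delta$ we have $H_y(v)\ge a\|v\|^2/2-2(L-m)R\|v\|$, and
\[H_y(v)\to H(v):=\frac a2v_1^2+\sum_{j=2}^sf_0(v_j)\qquad(y\to\infty).\]
Set $H=+\infty$ off $\R^d_\delta$. Since $D(ye_1+v,ye_1+x)\to L\|v-x\|^2/2$, formula \eqref{fbe} gives
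\[\limsup_{y\to\infty}\big[h_\gamma(ye_1+x|\delta)-h(ye_1|\delta)\big]\le M_{\bar\gamma}H(x).\]
Apply Fatou's lemma to $C_\gamma(\delta)$ and dominated convergence to $C(\delta)$, both multiplied by $e^{h(ye_1|\delta)}$. The result is
\[\liminf_{y\to\infty}Y(\delta)\ge w_B\sqrt{1+\gamma\kappa}\,\rho^{s-1}.\]
Letting $R\to\infty$ and using Step 2 proves the lower bound. If $\lambda=0$, then $\rho=\sqrt{1+\gamma\kappa}$ and the two bounds coincide.

\smallskip\noindent\emph{Step 4: proof of (1).}
We claim that
\begin{equation}\label{rholow}
\log\rho\ge\tfrac1{30}\min(1,\gamma K).
\end{equation}
The first term in \eqref{rho} is at least $\frac13\min(1,\gamma\kappa)$, so we may assume $\gamma\kappa\le1$. Put $k=\lambda(\lambda+\sqrt a)=K-\kappa$. For $r\le\gamma$ we have $1+ra\le3$, and
\[O_r(\lambda r)\ge\lambda r\max\big\{\lambda,\sqrt{2a_r/\pi}\big\}\ge rk/4.\]
Hence $P_r\ge rk/(4+\gamma k)$. The second term in \eqref{rho} is then at least $\gamma k/(24+6\gamma k)\ge\min(1,\gamma k)/30$, which proves \eqref{rholow}.

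By Step 3, \eqref{low} and \eqref{rholow}, $\mathsf E_{\rm mod}$ is at least a universal multiple of $\min\{1,\Lambda_\gamma+\gamma sK\}$. So are $\mathsf E_{\rm tv}\ge\mathsf E_{\rm mod}$ and $\mathsf E_\beta$. Next take $\pi_0=1$ and $\ell(\theta)=L\|\theta\|^2/2$. Then $\theta=0$ under $\check\Pi$, and $\theta\sim\Nor(0,\bar\gamma I)$ under $\check\Pi_\gamma$. By the Paley--Zygmund inequality, $\check\Pi_\gamma(\|\theta\|^2\ge\bar\gamma d/2)\ge1/12$. The test function $\frac12\min(1,\|\theta\|)$ gives $\mathsf E_\beta\ge\frac1{24}\min(1,\sqrt{\bar\gamma d/2})$, and $\bar\gamma\ge\gamma/(1-\gamma m)$. The matching upper bounds are given by Theorem \ref{thm2}.\qed

\subsection{Proof of Proposition \ref{nec}}\label{p4}
(1) Taking $u=0$ in \eqref{fbe} gives $h_\gamma(\theta|\delta)\le h(0|\delta)+\frac12\theta'(\gamma^{-1}I-B)\theta$. This quadratic form is not positive definite, so $C_\gamma(\delta)=\infty$ for all $\delta$.

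(2) Since $V'$ is nondecreasing and H\ref{H3} fails, $V'(x+1)-V'(x)$ is unbounded. So for each integer $k\ge1$ there is $x$ with $V'(x+1/k)-V'(x)\ge k$. Write $h=h(\cdot|1)$ and choose $z$ so that $h'(x)=-k/2$. Then $h'\le-k/2$ to the left of $x$ and $h'\ge k/2$ to the right of $x+1/k$. Hence $C(1)\le(5/k)e^{-\min h}$. On the other hand, $h_\gamma(\cdot|1)=M_{\gamma/(1-\gamma)}h$ with $h$ strongly convex, so $\sqrt{2\pi\gamma}\,e^{-\min h}\le C_\gamma(1)<\infty$. As $Y(0)=(1-\gamma)^{-1/2}$, the ratio $Y(1)/Y(0)$ tends to infinity with $k$. The argument of Step 2 above concludes.\qed

\subsection{Proof of Theorem \ref{thm4}}\label{p5}
Here $w_A=w_B=:w$ and $c=1+\gamma\kappa$. The measure $V''$ is $\kappa\,\rmd t$ plus an atom of mass $2\lambda$ at $0$. Therefore
\[p(t)\nu_\gamma(\rmd t)=c\,\big[p(t)\rmd t+\tau\,\mathsf{Dirac}_0(\rmd t)\big],\qquad\tau=2\gamma\lambda p(0)/c.\]
The correction to the slab is thus itself a spike. Expanding the product in \eqref{evid} gives a sum over submodels:
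\[c^{-|\delta|/2}C_\gamma(\delta)\le w\sum_{\delta'\le\delta}\tau^{|\delta|-|\delta'|}C(\delta').\]
By \eqref{odds}, the normalizing constant $C_\gamma'=\sum_\delta\pi_\delta c^{-|\delta|/2}C_\gamma(\delta)$ satisfies
\[C_\gamma'\le w\sum_{\delta'}\pi_{\delta'}C(\delta')\sum_{\delta\ge\delta'}(\omega\tau)^{|\delta|-|\delta'|}\le wC(1+\omega\tau)^d.\]
With these weights, \eqref{minor} reads $Q\ge(wC/C'_\gamma)Q_0\ge(1+\omega\tau)^{-d}Q_0$. The upper bounds follow as in Section \ref{p1}, since $1-(1+\omega\tau)^{-d}\le d\omega\tau$.

In the case stated for the lower bound, the indicators are independent under $\check\Pi$, with odds $o=\omega\int p(t)e^{-Lt^2/2}\rmd t\le\omega$. Restricting the integral to $|t|\le1/(\lambda+\sqrt L)$ gives $o\ge e^{-1}\omega\lambda/(\lambda+\sqrt L)$. By the equality case of \eqref{range}, the indicators are independent with odds $o\rho$ under $\check\Pi_\gamma$. We have $\gamma K=\gamma\lambda(\lambda+\sqrt L)\le2$, so \eqref{each} and \eqref{rholow} give $\gamma K/60\le\rho-1\le2$. The two probabilities of the empty model therefore differ by
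\[(1+o)^{-d}-(1+o\rho)^{-d}\ge e^{-6}d\,o\,(\rho-1)\ge\frac{d\omega\gamma\lambda^2}{60e^7}.\]
This proves the last assertion.\qed

\subsection{Proof of Proposition \ref{logit}}\label{p6}
For a Gaussian slab $\nu_\gamma=c\,\rmd t$, so both inequalities in \eqref{two} are equalities. Hence $\widehat\Pi_\gamma(\delta,\rmd u)$ is proportional to $c^{|\delta|/2}\big(\int S(u,\theta)\rmd\theta\big)\check\Pi(\delta,\rmd u)$. If $v\sim\Nor(0,\gamma I)$, the variables $x_i'v$ are independent copies of $\xi\sim\Nor(0,4\gamma_0)$. It follows that
\[\int S(u,\theta)\rmd\theta=\prod_{i\le n}W(x_i'u),\qquad W(t)=\mathbb E\,e^{\psi(t)-\psi(t+\xi)+\xi\psi'(t+\xi)}.\]
The exponent lies in $(0,\xi^2/8]$ almost surely and tends to $0$ as $t\to\infty$, and $\mathbb Ee^{\xi^2/8}<\infty$. So $W>1$ and $W(t)\to1$, and $W$ is not constant. The substitution $y=t+\xi$ shows that $e^{t^2/(8\gamma_0)-\psi(t)}W(t)$ is an everywhere finite Laplace transform. Thus $W$ is real analytic, and $W'$ has at most countably many zeros.

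Suppose $W'(t_\star)\ne0$, and let $U(t)=\psi'(t_\star)t-\psi(t)+\log W(t)$. Then $U'(t_\star)\ne0$, so $U\ge U(t_\star)+3\eta$ on a compact interval $J$ of positive length, for some $\eta>0$. Put
\[U_n(u)=\frac1n\Big[-\ell(u)+\sum_{i\le n}\log W(x_i'u)\Big].\]
Almost surely $n^{-1}\sum_iz_i\to\psi'(t_\star)$. Hence $U_n(te_1)\ge U(t_\star)+3\eta-o(1)$ uniformly in $t\in J$. If $\|u-\theta_\star\|_1\le\epsilon$, then $|x_i'u-t_\star|\le\epsilon$ for all $i$. For small $\epsilon$, this gives $U_n(u)\le U(t_\star)+\eta+o(1)$ uniformly in such $u$. Since $1\le c^{|\delta|/2}\le e^{2\gamma_0\kappa}$,
\[\widehat\Pi_\gamma(\|\vartheta-\theta_\star\|_1\le\epsilon)\le\frac{e^{2\gamma_0\kappa}\,e^{-n(2\eta-o(1))}}{\pi_{e_1}\int_Jp},\]
and the right side tends to zero.\qed

\end{document}
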